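\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\title{Sequential Auctions of Identical Items with\\
Any Number of Budget-Constrained Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the sale of $k$ identical items by sequential first-price auctions to bidders with budgets and complete information. Huang, Devanur and Malec constructed a canonical subgame perfect equilibrium with non-increasing prices for two bidders whose values exceed $2^k$ times the budgets. They asked what happens with more bidders and with arbitrary values. We extend the canonical outcome to any number of bidders and prove that it is an equilibrium outcome whenever each bidder's value is at least her own budget. The bidders win in consecutive blocks, one distinguished bidder buys last, and prices never increase. For two bidders the equilibrium uses only credible losing bids, and for generic budgets this requirement determines its prices. For more bidders the losing bids are credible along the equilibrium path. The condition on the values is sharp. For every $c<1$ there is an instance with two bidders, seven items and values at least $c$ times the budgets in which no credible equilibrium has non-increasing prices.
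\end{abstract}

\section{Introduction}

In a sequence of auctions with budgets, a bidder cares about what her rivals pay, since money they spend now cannot be used against her later. This makes the games hard to solve even under complete information, and the early literature stopped at two items. \citet{HDM}, henceforth HDM, gave the first analysis for an arbitrary number $k$ of identical items. They consider two agents with budgets $B_1,B_2$ and per-item values $v_1,v_2>2^k\max\{B_1,B_2\}$. Their main theorem says that a recursively defined \emph{canonical outcome} is a subgame perfect equilibrium. They also show that it is unique under a refinement, that its prices are non-increasing, and that one agent completes her purchases before the other begins.

HDM single out the extension to many agents as their main open problem, and observe that the right order of winners is unclear already for three. They also ask whether the results survive for arbitrary values. We address both questions. Suppose that there are $n\ge2$ agents and that $v_i\ge B_i$ for every $i$. We construct a canonical outcome, prove that it arises in a subgame perfect equilibrium (Theorem~\ref{thm:main}), and show that it has the following form.
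\begin{itemize}
\item The items are divided according to the Jefferson (D'Hondt) apportionment of the budgets.
\item The agent who would receive one more item under that apportionment, whom we call the \emph{leader}, buys last and at a constant price. The other agents buy before her in consecutive blocks, in any prescribed order.
\item Prices never increase, either within a block or between blocks.
\end{itemize}

\paragraph{Credibility of Bids}
First-price auctions have equilibria in which a loser bids more than she would be willing to pay. We call a round \emph{credible} if the winning bid is matched and no loser bluffs in this way. Every round on the path of our equilibrium is credible. With two agents every round off the path is credible too, and for generic budgets all such equilibria have the same prices and utilities (Theorem~\ref{thm:unique}). With three or more agents we deter some deviations by continuations that are subgame perfect but not credible. We do not know whether this can be avoided, and we claim no uniqueness for $n\ge3$.

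\paragraph{The Size of the Values}
One would like to remove the assumption on the values altogether. Without budgets this is possible, since prices then decline for two bidders with any valuations \citep{GS}. With budgets we show that the constant $1$ in $v_i\ge B_i$ cannot be lowered at all. There are instances with two agents and seven items, in which one budget exceeds the common value by an arbitrarily small amount, where credibility forces the second price to be higher than the first (Theorem~\ref{thm:sharp}).

\subsection{Related Work}

The closest work is HDM. From it we take the model, the recursion through critical prices, and the use of constant bids to determine the allocation. Critical prices for two items go back to \citet{PS}. \citet{BK} study the sale of two heterogeneous objects to bidders with budgets.

Without budgets, \citet{GS} prove that prices decline for two bidders, and \citet{ALV} study that model without overbidding. \citet{PST} prove that pure subgame perfect equilibria exist for any number of bidders, and \citet{NPV} show that prices can rise with three. \citet{Rod} obtains declining prices for many bidders through a residual monopsonist, whose role resembles that of our leader. In these papers the continuation game does not depend on the prices already paid.

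Bidding games on graphs also have budgets. \citet{AM} and \citet{Brice} treat many players, with discrete and continuous bids respectively. The players there pursue objectives on a graph, whereas the prices in our model are determined by the agents' wish to keep money. For the apportionment rule see \citet{BY}. Supporting a path by switching to a worse equilibrium after a deviation is a standard idea \citep{Abreu}.

\subsection{Techniques and Difficulties}

HDM establish monotonicity and continuity properties of both agents' utilities, and deduce the order of the winners from them. With more agents a loser also cares who wins, and we do not have such control over all the utilities. We therefore fix the order first and track a single quantity, the total payment of the leader. It is monotone in all the budgets, and this suffices to define the prices.

To show that prices fall along the path, we prove at the same time that they do not fall after the leader buys out of turn. Each statement supplies the induction step for the other. Together they also show that the current buyer does not want to give up her turn. Later buyers are kept in line by a second, explicit outcome in which they pay the highest price that can be extracted from them.

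For the lower bound we work near budgets at which the apportionment changes. There the recursion is linear and can be solved exactly.

\paragraph{Organization}
Section~\ref{sec:prelim} defines the game. Section~\ref{sec:general} constructs the canonical outcome and states its properties, and Section~\ref{sec:mono} proves the two monotonicity results. Section~\ref{sec:sharp} shows that the condition on the values is sharp, and Section~\ref{sec:future} lists open problems. The remaining proofs are in Appendices~\ref{app:main} and~\ref{app:unique}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem definition}
There are $n\ge2$ agents and $k$ identical items. Agent $i$ has budget $B_i\ge0$ and value $v_i>0$ per item, and all of this is common knowledge. In each round the agents simultaneously submit nonnegative bids not exceeding their remaining budgets. A highest bidder receives one item and pays her bid. The utility of agent $i$ is $v_i$ times the number of items she wins, plus her \emph{leftover}, the money she holds at the end.

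A \emph{history} lists the winners and prices so far. Its \emph{state} consists of the number of unsold items and the remaining budgets. In a subgame we count only the items won in that subgame, and we reuse the symbols $k$ and $B_i$ for its state. Except in Section~\ref{sec:sharp} we assume
\begin{equation}\tag{V}
v_i\ge B_i\qquad\text{for all }i.
\end{equation}
This condition passes to subgames. It implies that an outcome with more items is always weakly better, and strictly better if it has positive leftover.

A first-price auction needs a convention that lets one agent barely outbid another. Following \citet{SZ}, we make tie-breaking part of the solution. An \emph{equilibrium} specifies, for every history, a bid for each agent and a priority order for breaking ties, such that the bids are subgame perfect given these orders. The priority order plays the role of the bids $b+$ in HDM. Unlike HDM, we never break ties at random. Their factor $2^k$ serves to make a small probability of an extra item outweigh any payment, and that issue does not arise here.

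\paragraph{Equilibrium refinement}
HDM use a variant of trembling-hand perfection to discard equilibria in which the loser bids above her critical price. We do not work with trembles, and instead restrict the losing bids directly.

\begin{definition}[Credibility]
An equilibrium is \emph{credible at a history} if
\begin{enumerate}
\item some loser submits the same bid as the winner, and
\item every loser would obtain at least her equilibrium utility if she won the current item at any price below her bid and play then continued according to the equilibrium.
\end{enumerate}
It is \emph{credible} if it is credible at every history.
\end{definition}

\subsection{Warm-up: Three agents and three items}

Let the budgets be $24$, $20$ and $13$, and name the agents by their budgets. Each agent can secure one item. If agent $24$ bought the first item for less than $11$, she could secure a second one. She therefore bids at least $11$ while agent $13$ is waiting for an item.

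Suppose agent $13$ buys first, at price $11$. In the second round agent $24$ can either buy at a price $q$, or let agent $20$ do so and then pay $20-q$. She is indifferent at $q=10$. Suppose instead that agent $20$ buys first. The bid of $11$ then stays in place for two rounds, and the last price is the larger of the two leftovers.
\begin{center}
\begin{tabular}{ccc}
\hline
Round 1 & Round 2 & Round 3\\ \hline
$13$ wins at $11$ & $20$ wins at $10$ & $24$ wins at $10$\\
$20$ wins at $11$ & $13$ wins at $11$ & $24$ wins at $9$\\ \hline
\end{tabular}
\end{center}
In both orders one agent sets the prices of the others and buys last. Her bid comes either from the prospect of an extra item or from indifference between buying now and buying later.

\section{General Case}\label{sec:general}

We first determine how many items each agent receives.

\begin{definition}[Position]
A \emph{position} $Z$ of a state with $k$ items designates one agent as the \emph{leader} and orders the remaining agents, the \emph{followers}. The leader has budget $y$ and \emph{quota} $b$. Follower $i$ has budget $x_i$ and quota $a_i$. The quotas are nonnegative integers with sum $k$, and
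\begin{equation}\label{eq:pos}
a_i\lambda\le x_i\le(a_i+1)\lambda\quad\text{for every follower }i,
\qquad\text{where }\lambda=\frac{y}{b+1}.
\end{equation}
\end{definition}

Every state has a position. Sort the quotients $B_i/m$, $m\ge1$, in non-increasing order. Give each agent one unit of quota for each of her quotients among the first $k$, and let the owner of the next quotient be the leader. This is the Jefferson apportionment. The followers may be ordered arbitrarily.

We call the state, and each of its positions, \emph{regular} if the $k$-th quotient is strictly larger than the next one. Equivalently, $\lambda>0$ and $x_i>a_i\lambda$ whenever $a_i\ge1$. The quotas of a regular state are unique.

\begin{lemma}[Constant bids]\label{lem:const}
Let $P>0$ and $mP\le B_i$. Suppose the agents other than $i$ can together afford at most $k-m$ items at price $P$, that is, $\sum_{l\ne i}\lfloor B_l/P\rfloor\le k-m$. Then agent $i$ can guarantee utility $mv_i+B_i-mP$. If $v_i\ge B_i$ and $mP<B_i$, she wins at least $m$ items in every equilibrium.
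\end{lemma}

\begin{proof}
She bids $P$ until she holds $m$ items, and $0$ afterwards. In the first phase she loses at most $k-m$ rounds. For the last claim, fewer than $m$ items give utility at most $(m-1)v_i+B_i\le mv_i$.
\end{proof}

\begin{proposition}\label{prop:alloc}
In every equilibrium of a regular state, each agent wins exactly her quota and pays at most $\lambda$ per item on average.
\end{proposition}

\begin{proof}
At a price $P>\lambda$ no agent can afford more than her quota. Apply Lemma~\ref{lem:const} to each agent with positive quota and let $P$ decrease to $\lambda$.
\end{proof}

\subsection{Canonical Outcome}

The \emph{head} of a position is the first follower with positive quota, if there is one. We denote her by $j$. For $k\ge1$ put
\[
\mu=\min_{i:\,a_i\ge1}\frac{x_i}{a_i}\ \ge\lambda,
\qquad t=y-b\mu\ \le\lambda,
\]
with $\mu=\infty$ and $t=-\infty$ if there is no head. We write $t(Z)$ when the position needs to be specified.

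Let $H_qZ$ be obtained from $Z$ by subtracting $q$ from the head's budget and $1$ from her quota. Let $L_qZ$ be obtained by doing the same to the leader. These two operations commute. We use the following facts repeatedly.
\begin{description}
\item[(P1)] If $b\ge1$ and $t\le q\le\lambda$, then $L_qZ$ is a position. Indeed, $(y-q)/b\in[\lambda,\mu]$.
\item[(P2)] If $x_j-a_j\lambda\le q\le\lambda$, then $H_qZ$ is a position with the same $\lambda$. Since $q\le x_j/a_j$, the value of $\mu$ does not decrease. Hence $t(H_qZ)\le t(Z)$ if any item remains.
\item[(P3)] If $b\ge1$ and the leader wins at a price $q<t$, then she can guarantee $b$ further items and positive leftover. Indeed, at a price $P\in(\mu,(y-q)/b)$ the followers can afford at most $\sum_i a_i-1$ items, so Lemma~\ref{lem:const} applies.
\end{description}

We now define, by recursion on $k$, the canonical outcome of $Z$, its first price $p(Z)$, and the total payment $K(Z)$ of the leader. If $k=0$ then $K(Z)=0$. For $b\ge1$ let
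\[
c_Z(q)=q+K(L_qZ),\qquad t\le q\le\lambda .
\]
This is what the leader pays in total if she buys the current item at price $q$.

\begin{quote}
\emph{Canonical Outcome (base cases).} If there is no head, the leader wins every item at price $\max_i x_i$. If $b=0$, the followers buy their quotas in order, at price $y=\lambda$ per item.

\emph{Canonical Outcome (recursive step).} Otherwise let $p=p(Z)$ be the smallest $q$ in the interval
\[
I(Z)=\bigl[\max\{t,\ x_j-a_j\lambda\},\ \lambda\bigr]
\]
such that $c_Z(q)\ge K(H_qZ)$. The head wins the first item at price $p$, and the canonical outcome of $H_pZ$ follows. Thus $K(Z)=K(H_pZ)$.
\end{quote}

Let $r_i(Z)$ be the leftover of follower $i$ in this outcome. By construction the followers buy in consecutive blocks, and the leader then buys at the constant price $\max_i r_i(Z)$.

\begin{proposition}\label{prop:basic}
The canonical outcome is well defined and has the following properties.
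\begin{enumerate}
\item[(a)] We have $t\le p(Z)\le\lambda$, $\ x_i-a_i\lambda\le r_i(Z)\le\lambda$, and $K(Z)=b\max_i r_i(Z)\le b\lambda$.
\item[(b)] If $b\ge1$, then $c_Z$ is continuous and strictly increasing. Moreover $c_Z(p(Z))\ge K(Z)$, with equality if $p(Z)>t$.
\item[(c)] Among positions with the same leader, order and quotas, $p$ and $K$ are continuous in the budgets, and $K$ is non-decreasing in the followers' budgets and non-increasing in $y$.
\end{enumerate}
\end{proposition}

By part (b), for $b\ge1$ and $q\in[t,\lambda]$,
\begin{equation}\label{eq:test}
c_Z(q)\ge K(Z)\iff q\ge p(Z),
\qquad\qquad
c_Z(q)\le K(Z)\ \Longrightarrow\ q\le p(Z).
\end{equation}
Together with (P3), this says that $p(Z)$ is the leader's critical price. For two agents and regular budgets, our recursion is that of HDM with the winner specified in advance.

\subsection{Properties of the Canonical Equilibrium}

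Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $k\ge1$ be arbitrary, and suppose $v_i\ge B_i$ for all $i$. For every position of the initial state, with any order of the followers, the canonical outcome is the outcome of an equilibrium. This equilibrium is credible at every history on its path. If $n=2$, it is credible at every history.
\end{theorem}

The proof rests on two monotonicity properties.

\begin{proposition}\label{prop:price}
The prices in the canonical outcome are non-increasing, and each of them is at least $\max_i r_i(Z)$. In particular, every follower satisfies
\begin{equation}\label{eq:avg}
r_i(Z)\le\frac{x_i}{a_i+1}\le p(Z).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:head}
Let $Z$ have head $j$.
\begin{enumerate}
\item[(a)] Among positions that differ from $Z$ only in $x_j$, both $x_j-p$ and $r_j$ are strictly increasing in $x_j$.
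\item[(b)] If $b\ge1$ and $p=p(Z)$, then $r_j(L_pZ)\le r_j(Z)$.
\end{enumerate}
\end{proposition}

Part (a) says that the head does not want to overpay. Part (b) says that she does not want to leave the item to the leader.

\paragraph{Dependencies}
Proposition~\ref{prop:basic} is proved on its own in Appendix~\ref{app:basic}. Section~\ref{sec:mono} derives Proposition~\ref{prop:price} from it, and then Proposition~\ref{prop:head}. All three concern only the recursion and do not involve the values. They are combined in Appendix~\ref{app:spe} to prove Theorem~\ref{thm:main}.

\subsection{Uniqueness of equilibrium}

The warm-up shows that with three agents the canonical outcome depends on the order of the followers. With two agents there is no such choice, and credibility determines the outcome.

\begin{theorem}\label{thm:unique}
Let $n=2$ and $v_i\ge B_i$, and let $Z$ be a regular position. Every credible equilibrium has the same sequence of prices, and gives each agent the same number of items and the same leftover, as the canonical outcome of $Z$.
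\end{theorem}

The proof is in Appendix~\ref{app:unique}.

\section{Proofs of the Monotonicity Properties}\label{sec:mono}

\subsection{Monotonicity of Prices}

\begin{proof}[Proof of Proposition~\ref{prop:price}]
We prove two statements together, by induction on the number $k\ge2$ of items.
\begin{description}
\item[(I)] If $b\ge1$ and $t\le q\le p(Z)$, then $p(L_qZ)\ge q$.
\item[(D)] The second price of the canonical outcome of $Z$ is at most $p(Z)$.
\end{description}
The last price is $\max_i r_i$ if $b\ge1$, and it is $\lambda\ge\max_i r_i$ if $b=0$. So the proposition holds for one item, and (D) for up to $k$ items gives it for $k$ items. To obtain \eqref{eq:avg}, write $x_i$ as the sum of $r_i$ and $a_i$ prices.

We begin with (I). Put $p=p(Z)$, $Z'=L_qZ$ and $\beta=p(Z')$. If there is no head, then $\beta=p\ge q$. If $b=1$, then $\beta=y-q\ge\lambda\ge q$. If $q=t$, then $\beta\ge t(Z')=\mu\ge q$. So assume that there is a head, $b\ge2$ and $q>t$. Suppose for a contradiction that $\beta<q$.

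By \eqref{eq:avg} for $Z'$ we have $\beta\ge x_j/(a_j+1)\ge x_j-a_j\lambda$. By (P2), $Y=H_\beta Z$ is a position and $t(Y)\le t<q$. Since $\beta<q\le p$ and $p>t$, Proposition~\ref{prop:basic} gives
\[
K(Y)\ \ge\ K(H_pZ)=K(Z)=c_Z(p)\ \ge\ c_Z(q)=q+K(H_\beta Z')=c_Y(q).
\]
The last equality uses $H_\beta Z'=L_qY$. By \eqref{eq:test}, $q\le p(Y)$. Now (I) for $Y$ gives $p(L_qY)\ge q$, whereas (D) for $Z'$ gives $p(H_\beta Z')\le\beta<q$. These are the same position, a contradiction.

Statement (D) is clear in the base cases. Otherwise let $p=p(Z)$, $Y=H_pZ$, $Z'=L_pZ$ and $\beta=p(Z')$. By (I), $\beta\ge p$. Also $t(Y)\le t\le p$. Hence
\[
c_Y(p)=p+K(H_pZ')\ \ge\ p+K(H_\beta Z')=c_Z(p)\ \ge\ K(Z)=K(Y),
\]
and \eqref{eq:test} gives $p(Y)\le p$.
\end{proof}

\subsection{Monotonicity of the Head's Leftover}

\begin{proof}[Proof of Proposition~\ref{prop:head}]
For (a), we may assume $b\ge1$. Let $\tilde Z$ differ from $Z$ only in that $\tilde x_j>x_j$, and let $\tilde p$ and $p$ be the two prices. Suppose $\tilde x_j-\tilde p\le x_j-p$. Then
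\[
K(\tilde Z)=K(H_{\tilde p}\tilde Z)\le K(H_pZ)=K(Z).
\]
But $\tilde p>p\ge t(Z)\ge t(\tilde Z)$, so $K(\tilde Z)=c_{\tilde Z}(\tilde p)>c_Z(p)\ge K(Z)$, a contradiction. Thus a richer head stays strictly richer after one round. Repeating this $a_j$ times proves the claim about $r_j$.

For (b), suppose first that $p=t$. In $L_pZ$ the three parameters $\lambda,\mu,t$ all equal the value $\mu$ of $Z$, so the head pays $\mu$. This purchase leaves the three parameters unchanged as long as she remains the head. Hence
\[
r_j(L_pZ)=x_j-a_j\mu\le x_j-a_j\lambda\le r_j(Z).
\]

Now let $p>t$. For $0\le m\le a_j$, let $Z_m$ and $Z'_m$ be the positions after $m$ rounds of the canonical outcomes of $Z$ and $L_pZ$. Let $z_m$ and $z'_m$ be the budgets of $j$ in them. By (P1) and (P2), $L_pZ_m$ is a position, and it differs from $Z'_m$ only in the budget of $j$.

Suppose that $z'_m>z_m$ for some $m$, and take the least such $m$. Then $m\ge1$, and
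\[
c_{Z_m}(p)\le p+K(Z'_m)=c_Z(p)=K(Z)=K(Z_m).
\]
So $p\le p(Z_m)$ by \eqref{eq:test}. As prices are non-increasing, $p(Z_{m-1})=p$. By (I), the head of $L_pZ_{m-1}$ pays at least $p$, and so she keeps at most $z_{m-1}-p=z_m$. Since $z'_{m-1}\le z_{m-1}$, part (a) gives $z'_m\le z_m$, a contradiction. Taking $m=a_j$ proves (b).
\end{proof}

\section{Values Below the Budget}\label{sec:sharp}

We now drop assumption (V), for one agent and by an arbitrarily small margin.

\begin{theorem}\label{thm:sharp}
Let $0<\epsilon\le10^{-6}$. Consider seven items and two agents with
\[
B_1=3-51\epsilon,\qquad B_2=5,\qquad v_1=v_2=5-1050\epsilon .
\]
In every credible equilibrium, agent $1$ wins the first three items and agent $2$ wins the last four, at prices
\[
1+26\epsilon,\quad 1+28\epsilon,\quad 1-210\epsilon,\quad
105\epsilon,\quad105\epsilon,\quad105\epsilon,\quad105\epsilon .
\]
Consequently, for no $c<1$ does the condition $v_i\ge cB_i$ guarantee a credible equilibrium with non-increasing prices.
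\end{theorem}

We neither need nor prove that a credible equilibrium exists in this instance. The idea is that agent $2$ could secure five items by spending nearly all her money, but she slightly prefers four items that are nearly free. Her bids are determined by the leftover she would have if she went for the fifth item after all. The next lemma computes that leftover.

\begin{lemma}\label{lem:near}
Let $Z$ have a single follower, with budget $x$ and quota $a$. Put $E=x-a\lambda$ and $N=\binom{a+b}{b}$. If $(b+1)NE\le\lambda$, then her canonical leftover is $NE$.
\end{lemma}

\begin{proof}
This is clear if $a=0$ or $b=0$. Otherwise we use induction on $a$. We have
\[
t=\lambda-bE/a\ \ge\ \lambda-NE\ \ge\ bNE\ \ge\ E,
\]
so $t$ is the left endpoint of $I(Z)$. Passing to $H_tZ$ multiplies $E$ by $(a+b)/a$ and divides $N$ by the same factor. By induction the leftover from $H_tZ$ is $NE$. Thus $K(H_tZ)=bNE\le t\le c_Z(t)$, and $p(Z)=t$.
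\end{proof}

Put $\delta=1050\epsilon$ and $v=5-\delta$, and fix a credible equilibrium. For $0\le m\le3$, let $\Gamma_m(x)$ denote any subgame in which agent $1$ has won all earlier rounds, she has budget $x$, and $m+4$ items remain. Let $U$ be agent $2$'s utility in it. For $m\ge1$ let $W(q)$ be her utility if she wins the current item at price $q$, and put
\[
E(q)=5-q-\frac{4x}{m},\qquad C_m=\binom{m+3}{4}.
\]
Thus $(C_1,C_2,C_3)=(1,5,15)$.

\begin{lemma}\label{lem:W}
In $\Gamma_m(x)$ with $1\le m\le3$, the following hold.
\begin{enumerate}
\item[(i)] If $E(q)>0$, then $W(q)\ge5v+E(q)$.
\item[(ii)] If $0<E(q)\le2\delta$ and $\delta\le q\le3/2$, then $W(q)=5v+C_mE(q)$.
\item[(iii)] If $E(q)\le0$, $q\ge\delta$ and $x>0$, then $W(q)\le5v$.
\end{enumerate}
\end{lemma}

\begin{proof}
After the sale there are $m+3$ items, and the budgets are $x$ and $5-q$. For (i), apply Lemma~\ref{lem:const} to agent $2$ with four items and $P$ decreasing to $x/m$.

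If $q\ge\delta$, this subgame satisfies (V). In case (ii) it has a regular position in which agent $1$ leads with quota $m-1$, agent $2$ has quota $4$, and $\lambda=x/m>0.8$. Since $mC_mE(q)\le90\delta<\lambda$, Theorem~\ref{thm:unique} and Lemma~\ref{lem:near} give the formula.

In case (iii) with $E(q)<0$, agent $1$ wins at least $m$ items, by Lemma~\ref{lem:const} with $(5-q)/4<P<x/m$. Then $W(q)\le4v+5-q\le5v$. If $E(q)=0$, Lemma~\ref{lem:tie} in Appendix~\ref{app:unique} shows that agent $2$ ends with either four items in total, or five items and no money.
\end{proof}

Next we find the budget at which agent $2$ gives up the fifth item. Let
\[
\xi_0=0,\qquad \xi_1=1-\frac{\delta}{5},\qquad
\xi_2=2-\frac{2\delta}{15},\qquad \xi_3=3-\frac{3\delta}{35},
\]
and let $\pi_m=\xi_m-\xi_{m-1}$. Direct substitution gives $|\pi_m-1|\le\delta$ and
\begin{equation}\label{eq:xi}
5-\pi_m-\frac{4\xi_m}{m}=\frac{\delta}{C_m}\qquad(m=1,2,3).
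\end{equation}

\begin{lemma}\label{lem:threshold}
Consider $\Gamma_m(x)$ with $0\le m\le3$. If $x\le\xi_m$, then $U\ge5v+\delta$. If $x>\xi_m$, then agent $1$ wins at least $m$ items.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$ the second claim is trivial. For the first, arbitrarily small constant bids show that $U\ge4v+5=5v+\delta$.

Let $m\ge1$ and $x\le\xi_m$, and suppose agent $2$ bids $\pi_m$. If she loses, agent $1$ keeps at most $\xi_{m-1}$ and induction applies. If she wins, then $E(\pi_m)\ge\delta/C_m$ by \eqref{eq:xi}, so $W(\pi_m)\ge5v+\delta$ by Lemma~\ref{lem:W}(i) and (ii).

Now let $x>\xi_m$, and suppose agent $1$ wins fewer than $m$ items. By induction, winning the current item at any price below $x-\xi_{m-1}$ would give her at least $m$ items. She strictly prefers this because $v>x$. Hence the current price $q$ satisfies $q\ge x-\xi_{m-1}>\pi_m$.

Both agents bid $q$, so agent $2$ either loses at price $q$ or can do so by lowering her bid. By induction, $U\ge5v+\delta$. On the other hand, every $q'\ge\pi_m$ has $E(q')<\delta/C_m$, and $E(q')>0$ implies $q'<3/2$. So $W(q')<5v+\delta$ by Lemma~\ref{lem:W}(ii) and (iii). If agent $2$ wins, then $U=W(q)$. If she loses, credibility gives $U\le W(\pi_m)$. Either case is a contradiction.
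\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We have $\xi_3=3-90\epsilon<B_1<3$. By Lemma~\ref{lem:threshold}, agent $2$ wins at most four items. By Lemma~\ref{lem:const} with $B_1/3<P<1$, her utility exceeds $5v$. So she wins exactly four items, her utility is $5v+\eta$ for some $0<\eta\le\delta$, and she pays $\delta-\eta$ in total.

Suppose the path has reached $\Gamma_m(m+e_m)$, where $m\ge1$ and $|e_m|\le\delta$, and let $q$ be the current price. If $E(q)>\delta$, then by Lemma~\ref{lem:W}(i) agent $2$ obtains more than $5v+\delta$, either as the winner or by slightly outbidding. So $E(q)\le\delta$, and $q\ge1-5\delta>\delta$. This exceeds agent $2$'s total payment, so agent $1$ wins the round.

Credibility gives $W(q')\ge5v+\eta$ for $q'$ slightly below $q$. By Lemma~\ref{lem:W}(iii) this forces $E(q)\ge0$, hence $q\le1+4\delta$. Part (ii) then gives $C_mE(q)\ge\eta>0$. Part (ii) now also applies slightly above $q$. Since outbidding is not profitable, $C_mE(q)\le\eta$. Thus $E(q)=\eta/C_m$, and the next subgame is $\Gamma_{m-1}(m-1+e_{m-1})$ with
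\[
e_{m-1}=\frac{m+4}{m}\,e_m+\frac{\eta}{C_m}.
\]
Starting from $e_3=-51\epsilon$, we obtain
\[
e_2=-119\epsilon+\frac{\eta}{15},\qquad
e_1=-357\epsilon+\frac{2\eta}{5},\qquad
e_0=-1785\epsilon+3\eta .
\]
In particular $|e_2|,|e_1|\le\delta$, as the argument required.

Agent $2$ wins the last four rounds. Each of these prices is at least $e_0$, since otherwise agent $1$ would outbid her. Each is at most $e_0$, since agent $1$ matches it. Hence $\delta-\eta=4e_0$, which gives $\eta=630\epsilon$. The successive budgets of agent $1$ are therefore $3-51\epsilon$, $2-77\epsilon$, $1-105\epsilon$ and $105\epsilon$. The stated prices follow.
\end{proof}

\section{Conclusion and future directions}\label{sec:future}

The canonical outcome, with its block structure and non-increasing prices, extends to any number of agents when $v_i\ge B_i$. For two agents no smaller multiple of the budgets suffices. Two questions remain.
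\begin{itemize}
\item For $n\ge3$, is there always an equilibrium with non-increasing prices that is credible at every history? Our proof does not control how an early purchase by a later follower changes the canonical prices of the agents ahead of her.
\item Do two agents with arbitrary values always have a credible equilibrium, and how large can a price increase be?
\end{itemize}

\appendix

\section{Proof of the Main Theorem}\label{app:main}

\subsection{Joint Induction for the Leader's Payment}\label{app:basic}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
We prove all parts together by induction on $k$. They are immediate when there is no head or $b=0$. Otherwise $I(Z)$ is nonempty, and by (c) for $k-1$ items $c_Z$ is continuous and strictly increasing. So is
\[
g(q)=c_Z(q)-K(H_qZ),\qquad q\in I(Z).
\]

\emph{Existence and (a).} The positions $Y=H_\lambda Z$ and $Y'=L_\lambda Z$ have the same $\lambda$ as $Z$, so their first prices are at most $\lambda$. By (b) for $Y$ and by (c),
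\[
K(Y)\le c_Y(\lambda)=\lambda+K(H_\lambda Y')
\le\lambda+K(H_{p(Y')}Y')=c_Z(\lambda).
\]
Thus $g(\lambda)\ge0$, and $p=p(Z)$ exists and lies in $[t,\lambda]$. While the followers buy, $\lambda$ stays fixed and all prices are at most $\lambda$. This gives $r_i\ge x_i-a_i\lambda$. Once they have finished, \eqref{eq:pos} gives $r_i\le\lambda$. The formula for $K$ is the first base case.

\emph{Part (b).} We have $c_Z(p)-K(Z)=g(p)\ge0$. If $g(p)>0$, then $p$ is the left endpoint of $I(Z)$. Suppose that $p=x_j-a_j\lambda$. In $H_pZ$ agent $j$ has budget $a_j\lambda$ and quota $a_j-1$, so (a) gives $K(H_pZ)=b\lambda$. But $c_Z(p)\le c_Z(\lambda)\le b\lambda$, so $g(p)\le0$. Hence $g(p)>0$ implies $p=t$.

\emph{Part (c).} The price is the unique $q\in I(Z)$ such that $g(q)\ge0$ and either $g(q)=0$ or $q$ is the left endpoint. The endpoints of $I(Z)$ are continuous in the budgets, and $g$ is jointly continuous in $q$ and the budgets. So this characterization is preserved under limits. It follows that $p$, and hence $K$, is continuous.

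Let $\tilde Z$ have the same leader, order and quotas as $Z$, with $\tilde x_i\ge x_i$ for all $i$ and $\tilde y\le y$. Put $\tilde p=p(\tilde Z)$. If $\tilde p\le p$, then by induction
\[
K(\tilde Z)=K(H_{\tilde p}\tilde Z)\ge K(H_pZ)=K(Z).
\]
If $\tilde p>p$, then $\tilde p>t(Z)\ge t(\tilde Z)$. By (b) and induction,
\[
K(\tilde Z)=\tilde p+K(L_{\tilde p}\tilde Z)\ge p+K(L_pZ)\ge K(Z).\qedhere
\]
\end{proof}

\subsection{Subgame-Perfection of the Canonical Outcome}\label{app:spe}

The \emph{uniform outcome} of a position has the same sequence of winners as the canonical outcome. Every follower pays $\lambda$ per item, and the leader then pays $R=\max_i(x_i-a_i\lambda)\le\lambda$ per item. We call canonical and uniform the two \emph{modes}. In this subsection $p$, $K$ and $r_i$ refer to the mode under consideration.

\begin{lemma}\label{lem:modes}
The following hold in both modes, with $p=p(Z)$.
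\begin{enumerate}
\item[(a)] Every follower satisfies \eqref{eq:avg}. If $a_i\ge1$, then $r_i(Z)\ge x_i-p-(a_i-1)\lambda$.
\item[(b)] The leader's leftover is at least $\lambda$. If $q>p$ and $L_qZ$ is a position, then $q+K(L_qZ)>K(Z)$.
\item[(c)] Suppose there is a head $j$. If $q>p$ and $H_qZ$ is a position, then $r_j(H_qZ)\le r_j(Z)$. If $b\ge1$, then $r_j(L_pZ)\le r_j(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the canonical mode, (a) follows from Proposition~\ref{prop:price} and $p\le\lambda$, and (c) follows from Proposition~\ref{prop:head}. For (b), Proposition~\ref{prop:basic} gives $K(Z)\le b\lambda$ and $q+K(L_qZ)>p+K(L_pZ)\ge K(Z)$.

The modes agree when there is no head. Otherwise the uniform mode has $p=\lambda$ and $r_i=x_i-a_i\lambda$, from which (a) and (c) are immediate. For (b), we have $K(Z)=bR\le b\lambda$. A purchase by the leader at $q>\lambda\ge R$ lowers $\lambda$, so it does not lower $R$.
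\end{proof}

We also need to know what happens to the quotas when an agent overpays.

\begin{lemma}\label{lem:over}
Suppose agent $i$ has quota $m$ in $Z$ and wins the current item at a price $q>B_i/(m+1)$. Let $Z'$ be any position of the resulting state, with parameter $\lambda'$. Then $m\ge1$, and her quota in $Z'$ is at most $m-1$. If it equals $m-1$, then the following hold.
\begin{enumerate}
\item[(a)] If $i$ is a follower in $Z$, then $\lambda'\ge\lambda$ and $i$ is a follower in $Z'$. If she is the head of $Z$, then $H_qZ$ is a position.
\item[(b)] If $i$ is the leader in both $Z$ and $Z'$, then $L_qZ$ is a position.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $q\le B_i$, we have $m\ge1$, and $(B_i-q)/m<B_i/(m+1)\le\lambda$. We use one observation, which follows from \eqref{eq:pos}. If $\lambda'<\lambda$, then no agent other than $i$ has a smaller quota in $Z'$ than in $Z$, and the leader of $Z$, if she is not $i$, has a strictly larger one.

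If the new quota of $i$ were at least $m$, then $\lambda'\le(B_i-q)/m<\lambda$. The new quotas would sum to at least $k$, although only $k-1$ items remain.

Suppose her new quota is $m-1$, so that the other quotas have the same sum as before. In case (a) the observation rules out $\lambda'<\lambda$. Hence $\lambda'\ge\lambda>(B_i-q)/m$, and $i$ is not the leader of $Z'$. Also $(m-1)\lambda\le(m-1)\lambda'\le B_i-q\le m\lambda$, which gives the claim about $H_qZ$. In case (b), $\lambda'=(B_i-q)/m<\lambda$. By the observation all other quotas are unchanged, so $Z'$ is $L_qZ$ up to the order of the followers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We label every history with a position and a mode. The empty history gets the given position and the canonical mode.

Consider a history labeled with $Z$, and let $p$ be the first price in the current mode. If there is a head, she is the designated winner and the leader is the runner-up. Otherwise the leader is the designated winner and a richest follower is the runner-up. These two agents bid $p$, which they can afford, and all others bid $0$. The designated winner has first priority and the runner-up has second priority.

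After a sale at price $q$, the label changes as follows.
\begin{enumerate}
\item If the head wins and $H_qZ$ is a position, or the leader wins and $L_qZ$ is a position, we use that position and keep the mode.
\item In all other cases the new mode is canonical if $n=2$ and uniform if $n\ge3$. The new position is arbitrary, with one exception. If $b=0$ and the leader wins at price $y$, we choose a follower $l$ with $a_l\ge1$ and $x_l/a_l=\mu$, make her the leader with quota $a_l-1$, and keep all other quotas. This is a position with parameter $\mu$.
\end{enumerate}
From every history, play produces the outcome named by its label. The horizon is finite, so it suffices to check deviations in a single round. A deviation matters only if the deviator wins at a price $q>p$, or if the designated winner lowers her bid and the runner-up wins at $p$. By (V), a deviation that reduces the deviator's number of items is not profitable.

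\paragraph{A follower $i$ wins at $q>p$.}
If rule 1 applies, she does not gain, by Lemma~\ref{lem:modes}(c). Otherwise Lemma~\ref{lem:over} applies, since $p\ge x_i/(a_i+1)$. Either she loses an item, or she is a follower with quota $a_i-1$ in a position with $\lambda'\ge\lambda$. In the second case she was not the head, since rule 1 did not apply. As $a_i\ge1$, this means that $n\ge3$, so the new mode is uniform. Her leftover is $x_i-q-(a_i-1)\lambda'$, which is less than $r_i(Z)$ by Lemma~\ref{lem:modes}(a).

\paragraph{The leader wins at $q>p$.}
Then $b\ge1$, since $p=y$ when $b=0$. If rule 1 applies, she does not gain, by Lemma~\ref{lem:modes}(b). Otherwise $q>\lambda$ by (P1). By Lemma~\ref{lem:over}, she either loses an item or becomes a follower with quota $b-1$. In the second case her leftover is at most $(y-q)/b<\lambda$, while it was at least $\lambda$ before.

\paragraph{The designated winner lowers her bid.}
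If there is no head, the leader was going to win every item and now loses one. If there is a head and $b\ge1$, the new position is $L_pZ$ in the same mode, and Lemma~\ref{lem:modes}(c) applies. If $b=0$, the exception in rule 2 applies. Then either the head is $l$ and loses an item, or $n\ge3$ and she pays $\mu\ge\lambda$ per item instead of $\lambda$.

\paragraph{Credibility.}
We have shown that the strategies form an equilibrium. Consider a history in the canonical mode. The runner-up matches the winning bid, and no other loser bids above $0$. If the runner-up has quota $0$, winning an item cannot hurt her, by (V). Otherwise she is the leader and $b\ge1$. Winning at a price $q\in[t,p)$ makes her total payment $c_Z(q)<K(Z)$, by \eqref{eq:test}. Winning at $q<t$ gives her an extra item, by (P3). So the equilibrium is credible at this history. The mode is canonical on the path, and it is canonical everywhere if $n=2$.
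\end{proof}

\section{Uniqueness for Two Agents}\label{app:unique}

Throughout this appendix $n=2$ and (V) holds. The follower has budget $x$, quota $a$ and canonical leftover $r(Z)$, so $K(Z)=b\,r(Z)$. The leader's value is $v$. We first treat the states that are not regular. Unless both budgets vanish, they have the following form.

\begin{lemma}\label{lem:tie}
Let $B_i=m_i\lambda$, where $\lambda>0$ and $m_1,m_2$ are positive integers with $m_1+m_2=k+1$. In every credible equilibrium, one agent $i$ wins $m_i$ items and has no leftover, and the other agent $l$ wins $m_l-1$ items.
\end{lemma}

\begin{proof}
If agent $i$ wins the first item at a price below $\lambda$, she can guarantee utility greater than $m_iv_i$ by then bidding slightly above $\lambda$ (Lemma~\ref{lem:const}). If she loses it at a price above $\lambda$, she can do the same by bidding slightly below $\lambda$.

Both agents submit the same first bid $q$. If $q<\lambda$, the loser can outbid and still pay less than $\lambda$. If $q>\lambda$, the winner can lower her bid and lose at $q$. In either case each agent $i$ would win at least $m_i$ items in equilibrium, which is impossible. So $q=\lambda$. If the winner had $m_i=1$, she has no money left and the other agent wins the remaining items, by Lemma~\ref{lem:const}. Otherwise the new state has the same form and we use induction.
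\end{proof}

\begin{lemma}\label{lem:guarantee}
In every equilibrium of a regular position $Z$, the leader's utility is at least $U^*=bv+y-K(Z)$.
\end{lemma}

\begin{proof}
We first show, by induction on $k$ and for every position $Z$, that the leader can guarantee $U^*$ against an opponent whose budget is strictly less than $x$. If $b=0$ she bids $0$. If $a=0$ she always bids $x$. Otherwise she bids $p=p(Z)$.

If she loses, we apply induction to $H_pZ$. If she wins and $p>t$, we apply induction to $L_pZ$ and use $c_Z(p)=K(Z)$. If she wins and $p=t$, she has $b\mu$ left, and her opponent can afford at most $a-1$ items at price $\mu=x/a$. She can then win $b$ further items, for a utility of at least $(b+1)v\ge U^*$.

If $x<(a+1)\lambda$, apply this to positions with a slightly larger $x$ and use the continuity of $K$. If $x=(a+1)\lambda$, then $K(Z)=b\lambda$ and Proposition~\ref{prop:alloc} suffices.
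\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
We use induction on $k$. By Proposition~\ref{prop:alloc} both agents win their quotas, the leader keeps at least $\lambda$, and the follower keeps at least $x-a\lambda$.

Suppose $a=0$ or $b=0$, so that one agent wins nothing. No price is below her budget, since she would then outbid. No price is above it, since she matches every price. This is the canonical outcome.

Now let $a,b\ge1$, and let $q$ be the first price. Both leftovers are positive, so by Lemma~\ref{lem:tie} the state after the first round is regular. Its quotas are the numbers of items that the agents go on to win, and the induction hypothesis applies to it. The induction hypothesis also applies after any deviation that leads to a regular state.

\paragraph{Case 1: $x=(a+1)\lambda$.}
Here $r(Z)=\lambda$, so all canonical prices equal $\lambda$. In equilibrium both agents keep at least $\lambda$. If $q>\lambda$, the winner is the follower in the next position and keeps less than $\lambda$ by \eqref{eq:avg}, a contradiction. If $q<\lambda$, the loser is the follower in the next position and keeps at most $\lambda$. She could win her quota and keep more by outbidding at a price below $\lambda$ and then bidding slightly above $\lambda$. So $q=\lambda$. The next state has the same form, and by induction all later prices equal $\lambda$.

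\paragraph{Case 2: $x<(a+1)\lambda$.}
Write $p=p(Z)$ and $r=r(Z)$. By \eqref{eq:avg}, $p\ge x/(a+1)>x-a\lambda$.

Suppose $q>p$. If the leader wins, then either $L_qZ$ is a position and she pays more than $K(Z)$ in total, by Lemma~\ref{lem:modes}(b), or she becomes the follower and keeps less than $\lambda$. Both contradict Lemma~\ref{lem:guarantee}. If she loses, take $q'\in(p,q)$ close to $p$. Then $L_{q'}Z$ is a regular position, and winning at $q'$ gives her less than $U^*$. By Lemma~\ref{lem:guarantee}, this contradicts credibility.

Suppose $q<p$ and the follower wins. Either $H_qZ$ is a position and $K(H_qZ)\ge K(Z)$, or the leader becomes the follower and keeps at most $\lambda$. In both cases she gets at most $U^*$. Outbidding at some $q'\in(q,p)$ with $q'\ne t$ gives her strictly more, by \eqref{eq:test} if $q'>t$ and by (P3) if $q'<t$.

Suppose $q<p$ and the leader wins. The next position is $L_qZ$, and $r(L_qZ)\le r(L_pZ)$. For $b\ge2$ this follows from the monotonicity of $K$. For $b=1$ it follows from $r(L_qZ)=x-a(y-q)$. By Proposition~\ref{prop:head}(b), the follower therefore keeps at most $r$. She can instead outbid at some $q'\in(q,p)$ with $q'>x-a\lambda$. Then $H_{q'}Z$ is a regular position, and she keeps more than $r$. This is immediate if $a=1$ and follows from Proposition~\ref{prop:head}(a) otherwise.

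Hence $q=p$. If the follower wins, we are done by induction. If the leader wins, then $p>t$ because the next state is regular. The follower could outbid at a price slightly above $p$, which leads to a regular position. By the continuity of $r=K/b$, we get $r(L_pZ)\ge r$, and Proposition~\ref{prop:head}(b) gives equality. Therefore
\[
br=K(Z)=c_Z(p)=p+(b-1)r,
\]
so $p=r$. By Proposition~\ref{prop:price}, all canonical prices of $Z$ equal $p$, and $x=(a+1)p$. In the canonical outcome of $L_pZ$ the follower keeps $p$ and pays at least $p$ per item, so all prices there equal $p$ as well. The equilibrium thus has the canonical prices and leftovers.
\end{proof}

\end{document}
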